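\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ff}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\nn}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\xx}{\mathcal X}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cla}{Claim}
\newtheorem{pro}{Problem}

\title{A gap between colourings and\\ intersecting families of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Suppose that the triangles spanned by a planar point set are coloured so that triangles of the same colour have disjoint interiors. In 2011, Fabila-Monroy and Wood suggested that the least number of colours may always equal the largest number of pairwise overlapping triangles. We show that this is false. We determine both numbers exactly for an infinite sequence of point sets. They differ already for $15$ points, and for $n$ points the difference is $(1+o(1))n^3/6000$.
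\end{abstract}

Throughout, $P$ is a finite planar set with no three points on a line, and a {\em triangle} has its vertices in $P$. Two triangles {\em overlap} if they have a common interior point. We call a family of triangles {\em intersecting} if every two members overlap, and a {\em packing} if no two do. Let $\omega(P)$ be the largest size of an intersecting family, and let $\chi(P)$ be the least number of packings into which all the triangles can be partitioned. These are the clique number and the chromatic number of the intersection graph of the open triangles, so $\omega(P)\le\chi(P)$. Since every packing extends to a triangulation of its vertex set, $\chi(P)$ is also the number of triangulations of subsets of $P$ needed to obtain every triangle as a face.

\paragraph{Background.}
Put $F(n)=(n^3-n)/24$ for odd $n$ and $F(n)=(n^3-4n)/24$ for even $n$. If $P$ consists of $n$ points in convex position, then
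\[\omega(P)=\chi(P)=F(n).\]
This follows from results of Boros and F\"uredi \cite{BF} and of Cano, Barba, Sakai and Urrutia \cite{CBSU}; see \cite[Appendix A]{FW} for a complete proof. For an arbitrary set of $n$ points, the theorem of Boros and F\"uredi on a point lying in many triangles gives $\omega(P)\ge n^3/27-O(n^2)$, and Fabila-Monroy and Wood \cite{FW} proved that $\chi(P)\le 27n^3/520+O(n^2)$.

Fabila-Monroy and Wood conjectured that neither parameter ever exceeds $F(n)$. They also raised the possibility that the min--max relation
\begin{equation}\label{eq:minmax}
\chi(P)=\omega(P)
\end{equation}
holds for every $P$, and they checked it by computer for all sets of at most seven points \cite[Appendix A]{FW}. F\"uredi, Mubayi, O'Neill and Verstra\"ete \cite{FMOV} later proved that $\omega(P)\le F(n)$ for every $P$. Thus \eqref{eq:minmax} would give the conjectured bound on $\chi(P)$ as well.

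It was already known that $\chi(P)$ can exceed the largest number of triangles with a {\em common} interior point. Bukh, Matou\v sek and Nivasch \cite{BMN} found sets in convex position for which the latter number is only $n^3/27+O(n^2)$. Being in convex position, however, these sets satisfy \eqref{eq:minmax}.

\paragraph{Results.}
Our main result is that \eqref{eq:minmax} fails, and that it fails in the leading term. The examples consist of five nearly collinear groups of points, placed at the vertices of a regular pentagon and pointing towards its centre.

\begin{thm}\label{thm1}
For every $m\ge 3$ there is a set $P_m$ of $5m$ points in general position in the plane such that
\[\omega(P_m)=5m^3+2F(m)\qquad\text{and}\qquad \chi(P_m)=5m^3+\Big\lceil\frac52F(m)\Big\rceil .\]
\end{thm}

In particular, the $15$-point set $P_3$ has $\omega(P_3)=137$ and $\chi(P_3)=138$. As $m\to\infty$, the ratio $\chi(P_m)/\omega(P_m)$ tends to $245/244$. Adding at most four points changes each parameter by $O(m^2)$, so for every $n$ there is a set $P$ of $n$ points with
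\[\chi(P)-\omega(P)\ge \frac{n^3}{6000}-O(n^2).\]
The lower bound on $\chi(P_m)$ comes from a weighting of the triangles. Hence the gap persists if $\chi$ is replaced by the fractional chromatic number.

The reason for the gap is a cycle of length five. The $5m^3$ triangles that contain the centre form an intersecting family, and this family can be enlarged by $F(m)$ in five different ways. Each enlargement conflicts with two of the others. An intersecting family can therefore use only two of them, while a weighting can use all five with weight $\frac12$.

The sets $P_m$ do satisfy $\chi(P_m)\le F(5m)$, and the conjectured bound on the chromatic number remains open. Our second, simpler, result confirms it for a class that contains all centrally symmetric sets.

\begin{thm}\label{thm2}
Let $P$ be the set of endpoints of $n/2$ pairwise crossing segments, in general position. Then $\chi(P)\le F(n)$.
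\end{thm}

We describe $P_m$ in Section~\ref{sec:set}. The lower and upper bounds of Theorem~\ref{thm1} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thm2} is proved in Section~\ref{sec:cross}.

\section{Proofs}

\subsection{The point set}\label{sec:set}

The set $P_m$ is the union of five {\em arms} $A_j=\{p_j(1),\dots,p_j(m)\}$, where the index $j$ is always taken modulo $5$. We write $[m]=\{1,\dots,m\}$. Besides general position, we only use the following two properties.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A line through two points of $A_j$ strictly separates $A_{j+1}\cup A_{j+2}$ from $A_{j-1}\cup A_{j-2}$.
\item\label{P2} Let $i\in\{1,2\}$. On one open side of the line through $p_j(x)$ and $p_{j+i}(y)$ lie exactly the following points of $P_m$: the points $p_j(x')$ with $x'>x$, the points $p_{j+i}(y')$ with $y'>y$, and, if $i=2$, all points of $A_{j+1}$.
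\end{enumerate}
The side described in \ref{P2} is the {\em outer} side of the line, and the other one is the {\em inner} side.

To construct such a set, let $u_0,\dots,u_4$ be the vertices, in cyclic order, of a regular pentagon centred at the origin. Start with $p_j(x)=(1+x\varepsilon)u_j$ for a small $\varepsilon>0$ (see Figure~\ref{fig1}). Then \ref{P1} is clear. For \ref{P2}, take the side that does not contain the origin. The line crosses the rays carrying $A_j$ and $A_{j+i}$, which gives the assertion for these two arms. For the other three arms it follows from the position of the vertices of the pentagon relative to the line $u_ju_{j+i}$, provided that $\varepsilon$ is small. Both properties only prescribe the orientations of some non-collinear triples. They therefore survive a sufficiently small perturbation into general position, and $P_m$ is the perturbed set.

\begin{figure}[ht]
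\centering
\begin{tikzpicture}[scale=0.8]
\fill[blue, opacity=.15] (90:3.0) -- (234:3.4) -- (306:3.0) -- cycle;
\foreach \j in {0,...,4}{
  \draw[thick, red] ({90+72*\j}:2.6) -- ({234+72*\j}:2.6);
}
\foreach \j in {0,...,4}{
  \foreach \r in {2.6,3.0,3.4}{
    \filldraw ({90+72*\j}:\r) circle (2pt);
  }
  \node at ({90+72*\j}:4.0) {$A_{\j}$};
}
\end{tikzpicture}
\caption{The set $P_3$ before the perturbation, with the five diagonals $e_j(1,1)$ and one central triangle.}\label{fig1}
\end{figure}

The segment $e_j(x,y)=p_j(x)p_{j+2}(y)$ is called a {\em $j$-diagonal}. Every triangle is of exactly one of the following five kinds.
\begin{itemize}
\item A {\em central} triangle has one vertex in each of $A_j,A_{j+2},A_{j+3}$ for some $j$. The vertex in $A_j$ is its {\em apex}. Exactly two of its sides are diagonals, namely a $j$-diagonal and a $(j+3)$-diagonal.
\item A {\em $j$-ear} has one vertex in each of $A_j,A_{j+1},A_{j+2}$. Exactly one of its sides is a diagonal. This $j$-diagonal is its {\em base}.
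\item A {\em long sliver} has two vertices in one arm and the third in a non-adjacent arm.
\item A {\em short sliver} has two vertices in one arm and the third in an adjacent arm.
\item A {\em flat} triangle has all three vertices in one arm.
\end{itemize}
Let $\cc$ be the family of central triangles, so that $|\cc|=5m^3$.

Both halves of the proof use the identity
\begin{equation}\label{eq:sum}
\sum_{x,y\in[m]}\max\{0,\,m+2-2x-2y\}=F(m).
\end{equation}
To check it, put $h=\lfloor m/2\rfloor$ and group the terms by $s=x+y-1$. The sum becomes $\sum_{s=1}^h s(m-2s)=h(h+1)(3m-4h-2)/6$, which is $F(m)$ both for $m=2h$ and for $m=2h+1$.

\subsection{Proof of Theorem~\ref{thm1}: the lower bounds}\label{sec:lower}

We enlarge $\cc$ by exchanging the triangles on one side of a segment for those on the other side. Frankl, Holmsen and Kupavskii \cite{FHK} use such an exchange in convex position to move an intersecting family towards the centre. Here the family moves away from the centre.

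By \ref{P2}, the diagonal $e_j(x,y)$ has $3m-x-y$ points on its outer side and $2m+x+y-2$ points on its inner side. The difference is $m+2-2x-2y$. Let
\[D_j=\{e_j(x,y): 2x+2y\le m+1\}\]
be the set of $j$-diagonals for which this difference is positive.

A long sliver with vertices in $A_j\cup A_{j+2}$ has two $j$-diagonals among its sides. The one with the smaller value of $x+y$ is its {\em lower} side, and the other is its {\em upper} side. If the upper side is in $D_j$, then so is the lower side. We define two families.
\begin{itemize}
\item $\LL_j$ consists of the central triangles with a side in $D_j$.
\item $\nn_j$ consists of the $j$-ears with base in $D_j$, and of the long slivers whose lower side is in $D_j$ but whose upper side is not.
\end{itemize}
Every member of $\nn_j$ has a vertex in $A_j$ and a vertex in $A_{j+2}$. All diagonals among its sides are $j$-diagonals, so the five families $\nn_j$ are pairwise disjoint.

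Consider the pairs $(e,T)$ in which $e\in D_j$ is a side of the triangle $T$. Count a pair as $+1$ if the third vertex of $T$ is on the outer side of $e$, and as $-1$ otherwise. An ear in $\nn_j$ contributes $+1$, and a triangle in $\LL_j$ contributes $-1$. A long sliver contributes $+1$ if its lower side is in $D_j$, and a further $-1$ if its upper side is in $D_j$. No other triangles occur. Summing over $e$ instead and using \eqref{eq:sum}, we obtain
\begin{equation}\label{eq:gain}
|\nn_j|-|\LL_j|=F(m).
\end{equation}

\begin{cla}\label{cla1}
For every $j$ and every $J\subseteq\{j,j+1\}$, the family
\[\ff_J=\Big(\cc\setminus\bigcup_{i\in J}\LL_i\Big)\cup\bigcup_{i\in J}\nn_i\]
is intersecting.
\end{cla}
\begin{proof}
We may assume that $J\subseteq\{0,1\}$. If two triangles do not overlap, then they lie in opposite closed half-planes of a line that contains a side of one of them. It therefore suffices to mark one open side of each line $\ell$ through two points of $P_m$, in such a way that every $T\in\ff_J$ has a vertex on the marked side. There are three cases.

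\smallskip
{\em Case 1: $\ell$ passes through two points of one arm.} According as this arm is $A_0$, $A_1$, $A_2$, $A_3$ or $A_4$, use \ref{P1} to mark the side containing
\[A_1\cup A_2,\quad A_2\cup A_3,\quad A_0\cup A_1,\quad A_1\cup A_2\quad\text{or}\quad A_0\cup A_1.\]
The two arms missed by a central triangle are not adjacent, so it has a vertex in each of these unions. Each union contains one of $A_0,A_2$ and one of $A_1,A_3$, so the same holds for the members of $\nn_0$ and $\nn_1$.

\smallskip
{\em Case 2: $\ell$ contains a diagonal $e_i(x,y)\in D_i$ with $i\in J$.} Mark the outer side. We are done if $T$ has a vertex in $A_{i+1}$. This covers the ears in $\nn_i$ and all members of $\nn_{1-i}$. Otherwise $T$ is a long sliver in $\nn_i$, or a central triangle that misses $A_{i+1}$ and is not in $\LL_i$. Note that a central triangle missing $A_{i+1}$ meets both $A_i$ and $A_{i+2}$. In either case, then, $T$ has a side $e_i(x',y')\notin D_i$. Hence $x'>x$ or $y'>y$, and an endpoint of this side is on the outer side of $\ell$.

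\smallskip
{\em Case 3: $\ell$ is any other line joining two arms.} Mark the inner side, and suppose that $T$ has no vertex there. Since $T$ meets two non-adjacent arms, \ref{P2} shows that $\ell$ contains a diagonal $e_i(x,y)$ and that all vertices of $T$ are in $A_i\cup A_{i+1}\cup A_{i+2}$. This is only possible if $i\in J$ and $T\in\nn_i$. So $T$ has a side $e_i(x',y')\in D_i$. Neither of its endpoints is on the inner side of $\ell$, so $x'\ge x$ and $y'\ge y$. But then $e_i(x,y)\in D_i$ and we are in Case~2, a contradiction.
\end{proof}

No central triangle has both a $0$-diagonal and a $1$-diagonal as sides, so $\LL_0\cap\LL_1=\emptyset$. Claim~\ref{cla1} and \eqref{eq:gain} now give
\[\omega(P_m)\ge|\ff_{\{0,1\}}|=5m^3+2F(m).\]

To bound $\chi(P_m)$, we assign weights to the triangles. Each member of $\nn_0\cup\dots\cup\nn_4$ gets weight $\frac12$. A central triangle $T$ gets weight $1-\frac12|\{j:T\in\LL_j\}|$, which is non-negative because only two sides of $T$ are diagonals. All other triangles get weight $0$. By \eqref{eq:gain}, the total weight is
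\[|\cc|+\frac12\sum_{j=0}^4\big(|\nn_j|-|\LL_j|\big)=5m^3+\frac52F(m).\]

\begin{cla}\label{cla2}
Every packing has weight at most $1$.
\end{cla}
\begin{proof}
Let $\xx$ be a packing, and let $K$ be the set of those $j$ for which $\xx$ meets $\nn_j$. By Claim~\ref{cla1} with $J=\{j,j+1\}$, the packing has at most one member in each $\nn_j\cup\nn_{j+1}$. Thus $|K|\le2$, and the non-central members of $\xx$ have total weight $|K|/2\le1$.

By Claim~\ref{cla1} with $J=\emptyset$, there is at most one central triangle $T$ in $\xx$. If there is one, then Claim~\ref{cla1} with $J=\{j\}$ shows that $T\in\LL_j$ for every $j\in K$. The weight of $T$ is then at most $1-|K|/2$.
\end{proof}

It follows that $\chi(P_m)\ge 5m^3+\lceil\frac52F(m)\rceil$.

\subsection{Proof of Theorem~\ref{thm1}: the upper bounds}\label{sec:upper}

Both upper bounds come from one partition of the triangles into packings. It has one packing for each central triangle, together with five groups of $F(m)$ further packings. We start with a criterion for two triangles not to overlap.

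\begin{cla}\label{cla3}
Let $T$ have its vertices in $A_j\cup A_{j+1}\cup A_{j+2}$, and let $T'$ have its vertices in $A_j\cup A_{j-1}\cup A_{j-2}$. If each of them has at most one vertex in $A_j$, then they do not overlap.
\end{cla}
\begin{proof}
Choose two points of $A_j$ that include all vertices of $T$ and $T'$ in this arm. By \ref{P1}, the triangles lie in opposite closed half-planes of the line through these points.
\end{proof}

First we attach the short slivers to the ears. Consider the $j$-ear with vertices $a=p_j(x)$, $b=p_{j+1}(z)$ and $c=p_{j+2}(y)$. Let $z'\in[m]$ be congruent to $x+y$ modulo $m$, and put $b'=p_{j+1}(z')$. The {\em $j$-block} of this ear is $\{abc,\,abb',\,cbb'\}$ if $z'>z$, and $\{abc\}$ otherwise. The {\em base} of the block is $ac=e_j(x,y)$, so each diagonal is the base of exactly $m$ blocks.

\begin{cla}\label{cla4}
The blocks are packings, and they partition the set of all ears and short slivers.
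\end{cla}
\begin{proof}
Suppose that $z'>z$. By \ref{P2}, the line $ab$ separates $c$ from $b'$, and the line $cb$ separates $a$ from $b'$. By \ref{P1}, the line $bb'$ separates $a$ from $c$. So the block is a packing.

Every ear is in exactly one block. A short sliver has, for a unique $j$, two vertices $p_{j+1}(z)$ and $p_{j+1}(z')$ with $z<z'$, and its third vertex is $p_j(x)$ or $p_{j+2}(y)$. Given one of $x,y$, the congruence $x+y\equiv z'\pmod m$ determines the other. Hence this sliver is also in exactly one block.
\end{proof}

Next we form a family $\xx_T$ for each central triangle $T$. Let $T$ have apex $a=p_j(x)$ and further vertices $b=p_{j+2}(y)$ and $c=p_{j+3}(z)$. We put $T$ into $\xx_T$. If $z>y$, we add the long sliver with vertices $a,b,p_{j+2}(z)$. If $y>z$, we add the long sliver with vertices $a,c,p_{j+3}(y)$. In this way every long sliver is used exactly once.

With $w=\max\{y,z\}$, we give $\xx_T$ two {\em slots}, one at the diagonal $e_j(x,w)$ and one at the diagonal $e_{j+3}(w,x)$. There are $2w-1$ pairs in $[m]^2$ with maximum $w$. Hence a given diagonal $e_j(x,y)$ carries $2y-1$ slots of central triangles with apex $p_j(x)$ and $2x-1$ slots of central triangles with apex $p_{j+2}(y)$. This makes $2x+2y-2$ slots.

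For each diagonal, we place as many as possible of the $m$ blocks with this base into distinct slots at this diagonal. The blocks that do not fit are called {\em spare}. By \eqref{eq:sum}, there are exactly $F(m)$ spare $j$-blocks for each $j$. The $j$-diagonals carry $2m^3$ slots in total, and there are only $m^3$ $j$-blocks. So we can place the $\binom m3$ flat triangles of $A_{j+1}$ into distinct unused slots at $j$-diagonals. Finally, we add to each $\xx_T$ the triangles placed in its two slots.

\begin{cla}\label{cla5}
Each $\xx_T$ is a packing.
\end{cla}
\begin{proof}
We keep the notation $T=abc$ from above and split $\xx_T\setminus\{T\}$ into two parts. The first consists of the contents of the slot at $e_j(x,w)$, together with the long sliver on $ab$ if there is one. The second consists of the contents of the slot at $e_{j+3}(w,x)$, together with the long sliver on $ac$ if there is one. By Claim~\ref{cla3}, no triangle of the first part overlaps a triangle of the second.

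Every vertex of a triangle in the slot at $e_j(x,w)$ is an endpoint of this diagonal or a point of $A_{j+1}$. Hence all triangles of the first part lie in the closed outer half-plane of $ab=e_j(x,y)$, while $T$ lies in the closed inner one. In the same way, the line through $e_j(x,w)$ separates the contents of the slot from the long sliver on $ab$. The slot itself holds at most one block or one flat triangle. By Claim~\ref{cla4}, the first part together with $T$ is therefore a packing. The argument for the second part is symmetric.
\end{proof}

Thus the $5m^3$ families $\xx_T$ and the $5F(m)$ spare blocks partition all triangles into packings. A triangle in a $j$-block has at most one vertex in each of $A_j$ and $A_{j+2}$. By Claim~\ref{cla3}, applied to the arm $A_{j+2}$, the union of any $j$-block and any $(j+2)$-block is again a packing.

An intersecting family has at most one member in each $\xx_T$ and in each spare block. It cannot meet both a $j$-block and a $(j+2)$-block. Among any three residues modulo $5$ there are two that differ by $2$, so it meets $j$-blocks for at most two values of $j$. This gives
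\[\omega(P_m)\le 5m^3+2F(m).\]
For the colouring, list the spare blocks so that their indices run through $0,2,4,1,3$, repeated $F(m)$ times. Merge the first block with the second, the third with the fourth, and so on. We obtain
\[\chi(P_m)\le 5m^3+\Big\lceil\frac52F(m)\Big\rceil,\]
and Theorem~\ref{thm1} is proved.

\subsection{Proof of Theorem~\ref{thm2}}\label{sec:cross}

For the diameters of a regular polygon, the colouring below is essentially the one in \cite[Appendix~A]{FW}. We show that it only needs the segments to cross.

\begin{cla}\label{cla6}
Let $aa'$, $bb'$ and $cc'$ be pairwise crossing segments. The eight triangles that use one endpoint of each can be partitioned into two packings.
\end{cla}
\begin{proof}
If the six points are in convex position, we may assume that their cyclic order is $a,b,c,a',b',c'$. Then $\{acb',\,abc,\,ca'b',\,b'c'a\}$ and $\{ba'c',\,bca',\,a'b'c',\,c'ab\}$ are triangulations of the hexagon.

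Otherwise one of the points, say $c$, is in the convex hull of the other five. Let $Q$ be the convex quadrilateral with diagonals $aa'$ and $bb'$. Then $c$ lies between $c'$ and some point of $Q$. There is also a point of $Q$ between $c'$ and $c$, since $cc'$ crosses $aa'$. By convexity, $c\in Q$.

Each of the eight triangles joins $c$ or $c'$ to a side of $Q$, and the four triangles at $c$ tile $Q$. Call a side of $Q$ {\em near} if its line separates $c'$ from $Q$, and {\em far} otherwise. A ray from $c'$ enters $Q$ at most once and leaves it at most once. So it passes through the relative interior of at most one near side and at most one far side. Hence the triangles joining $c'$ to the far sides form a packing, and so do those joining $c'$ to the near sides. The latter avoid the interior of $Q$, and we add the four triangles at $c$ to them.
\end{proof}

Let $k=n/2$. Any two of the $k$ segments are the diagonals of a convex quadrilateral, whose four triangles form two packings. This accounts for all triangles that have one of the segments as a side. Every other triangle uses three of the segments and is covered by Claim~\ref{cla6}. Therefore
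\[\chi(P)\le 2\binom k2+2\binom k3=2\binom{k+1}3=F(n).\]

\section{Open problems}

The main remaining question is the conjecture of Fabila-Monroy and Wood \cite{FW} on the largest chromatic number. By Theorem~\ref{thm1}, it cannot be obtained from the bound of \cite{FMOV} by way of \eqref{eq:minmax}.

\begin{pro}
Does every set $P$ of $n$ points in general position satisfy $\chi(P)\le F(n)$?
\end{pro}

Theorem~\ref{thm1} and the bounds quoted in the introduction show that the largest value of $\chi(P)/\omega(P)$ over sets of $n$ points lies between $\frac{245}{244}-o(1)$ and $\frac{729}{520}+o(1)$.

\begin{pro}
How large can $\chi(P)/\omega(P)$ be as $n\to\infty$?
\end{pro}

Finally, by Theorem~\ref{thm1} and the computation in \cite{FW}, the answer to the following question is between $8$ and $15$.

\begin{pro}
What is the smallest size of a set $P$ with $\chi(P)>\omega(P)$?
\end{pro}

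\end{document}
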